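\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Lee-Yang zeros and Fermi versus non-Fermi liquid behavior in the channel-anisotropic multichannel Kondo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the analytic structure in the magnetic field of the Bethe Ansatz solution of the multichannel Kondo model. For any number of channels, channel anisotropy, impurity spin and temperature, the impurity partition function is an entire function of the field, and all its zeros are imaginary. They stay beyond an explicit edge field when the impurity is exactly screened, and approach the origin on cooling when it is over- or underscreened. This fixes the sign of every nonlinear susceptibility and gives convergent bounds on the magnetization at all fields. We work out the two-channel case in closed form.
\end{abstract}

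\maketitle

Charge-Kondo circuits \cite{ift} make it possible to tune the individual couplings of the multichannel Kondo model \cite{nb}, and so to pass between Fermi liquid (FL) and non-Fermi liquid (NFL) behavior. In a field $h$ the model reads
\begin{equation}
H=H_0+2\sum_{m=1}^{f}J_m\,\psi_m^\dagger(0)\boldsymbol{\sigma}\psi_m(0)\cdot{\bf S}-2hS^z_{\rm tot},
\end{equation}
where $H_0$ describes $f$ channels of free chiral electrons, ${\bf S}$ is an impurity of spin $S$, and $J_m>0$.

The isotropic model was solved in Ref.~\cite{ad}, and Andrei and Jerez \cite{aj} extended the solution to unequal couplings. They expressed the impurity free energy $F^i$ through infinitely many integral equations. For two channels they expanded it at low temperature to order $h^2$, in the limits of small and large anisotropy. The vicinity of the isotropic two-channel fixed point was also solved by bosonization \cite{fgn}. More recently Gaiotto, Lee and Wu \cite{glw} conjectured that the partition function is a Wronskian of a linear differential equation, in the spirit of Refs.~\cite{odeim,ims}, and studied its weak- and strong-coupling expansions.

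These works do not locate the singularities of $F^i$ at complex $h$, which govern the nonlinear magnetic response. For one channel and $S=1/2$ a Lee-Yang theorem \cite{ly} is to be expected, because the model is related to a ferromagnetic Ising chain \cite{ay}. We know of no such relation in general. The recent Lee-Yang theorem for fermions \cite{rmzt} concerns the full partition function of a finite system, whereas $Z=e^{-F^i/T}$ is a limit of ratios of such functions. In boundary sinh-Gordon models the zeros are eigenvalues of a self-adjoint operator \cite{luk}. Here the corresponding problem is only $PT$ symmetric, and it lies outside the reality theorems of Ref.~\cite{pt}.

In this paper we prove that, for all $f$, $S$, $T$ and all anisotropies,
\begin{equation}
Z(h,T)=Z(0,T)\prod_{j=1}^{\infty}\Big(1+\frac{h^2}{h_j^2}\Big),\qquad 0<h_1\le h_2\le\dots
\label{LY}
\end{equation}
We shall see that the fate of $h_1$ as $T\to0$ separates the FL from the other infrared regimes. Our only physical input is the set of integral equations of Ref.~\cite{aj}. They rest on the string hypothesis, and for $f>2$ they were stated there without derivation. We first check that the equation proposed in Ref.~\cite{glw} solves them. We then obtain (\ref{LY}) by deforming that equation into an eigenvalue problem for a totally nonnegative matrix plus a diagonal one.

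The integral equations contain scales $T_1,\dots,T_{f-1}\ge0$ and $T_f>0$, and we set $T_n=0$ for $n>f$. In terms of $u_n=G\ln(1+\eta_n)$, with $\eta_n$ the functions of Ref.~\cite{aj}, they are
\begin{equation}
u_n=G\ln\big(1+e^{-T_n\lambda+u_{n-1}+u_{n+1}}\big),\qquad n\ge1,\quad u_0=0 .
\label{TBA}
\end{equation}
Here $\lambda=e^\theta$, and $G$ is convolution in $\theta$ with $1/(2\pi\cosh\theta)$, the normalization that goes with this driving term. We impose the boundary condition in its usual form: each $u_n$ is bounded, and $u_n/n\to b\equiv|h|/T$ uniformly in $\theta$. Then $\ln Z=u_{2S}$ at $\lambda=1/T$.

There is at most one solution. The function $\ln(1+e^x)$ has slope between 0 and 1, and the kernel of $G$ has integral $1/2$. For two solutions, $d_n=\sup_\theta(u_n-u_n')_+$ therefore obeys $2d_n\le d_{n-1}+d_{n+1}$, and a nonnegative convex sequence with $d_0=0$ and $d_n=o(n)$ vanishes. The constants $\ln X_n$, with $X_n=\sinh[(n+1)b]/\sinh b$, solve (\ref{TBA}) when all scales vanish. The same comparison, started at $n=f$ for the lower bound, gives
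\begin{equation}
\ln X_{n-f}\le u_n\le\ln X_n ,
\label{bounds}
\end{equation}
where $X_n\equiv1$ for $n\le0$.

We trade the scales for real numbers $z_1\ge\dots\ge z_f$ by writing
\begin{equation}
q(x)=e^{2x}\prod_{j=1}^f(x-z_j),\qquad T_n=2\int_{z_{n+1}}^{z_n}|q|^{1/2}dx,\qquad z_{f+1}=-\infty .
\label{scales}
\end{equation}
In the scheme of Ref.~\cite{glw}, $-z_j$ is the inverse of the $j$th strongest coupling, up to a common shift. Every set of scales has the form (\ref{scales}). Indeed, for distinct $z_j$ a null vector $v$ of the Jacobian gives a polynomial $\sum_jv_j\prod_{i\ne j}(x-z_i)$ whose integral against $e^{2x}|q|^{-1/2}$ vanishes on each of the $f$ intervals. It has $f$ zeros and degree less than $f$, so $v=0$. The map is also proper, since $\sum_nT_n\ge e^{z_1}/C$ and $T_f\le Ce^{z_f}(1+z_1-z_f)^{f/2}$; throughout, $C$ denotes various constants. The image of the set of distinct $z_j$ is thus open and closed among positive scales, and the remaining cases follow by taking limits.

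We shall use the WKB estimate \cite{olver} in the following form. Let $\psi''=(\rho^2-E)\psi$, and call a path {\it admissible} if ${\rm Re}(\rho\,dx)\ge0$ along it. Put $\sigma=\int\rho\,dx$ and $\kappa=\rho'/\rho$. The amplitudes $c_\pm=\rho^{1/2}\psi\pm\rho^{-1/2}(\psi'+\kappa\psi/2)$ obey
\[
\frac{dc_\pm}{d\sigma}=\pm c_\pm\pm\frac r2(c_++c_-),\qquad r=\frac{\kappa'/2-\kappa^2/4-E}{\rho^2}.
\]
By iteration, the matrix $N$ that transports $(c_+,c_-)$ along an admissible path satisfies
\begin{equation}
\big\|e^{-\sigma}N-{\rm diag}(1,e^{-2\sigma})\big\|\le e^V-1,\qquad V=\int|r\,d\sigma| .
\label{WKB}
\end{equation}
The same holds for backward transport, with $c_\pm$ interchanged. If the path runs to infinity with ${\rm Re}\,\sigma\to\infty$ and $V<\infty$, there is a unique solution with
\begin{equation}
\psi\simeq(2\rho)^{-1/2}e^{-\sigma},\qquad \psi'+\kappa\psi/2\simeq-\rho\,(2\rho)^{-1/2}e^{-\sigma}.
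\label{decay}
\end{equation}
The relative errors are $O(e^V-1)$, with $V$ taken over the remainder of the path.

With the field included, the equation of Ref.~\cite{glw} is
\begin{equation}
\psi''=\big(\lambda^2q(x)-E\big)\psi,\qquad E=(h/\pi T)^2 .
\end{equation}
Let $\psi(x;\theta)$ be the solution (\ref{decay}) for ${\rm Re}\,x\to\infty$ on the line ${\rm Im}(x+\theta)=0$, with $\rho=\lambda\sqrt q$ and $\sigma=\lambda\int_{z_1}^x\sqrt q\,dx$. It is entire in $\theta$ and $E$, and continuous in the $z_j$. It keeps the form (\ref{decay}) for $|{\rm Im}(x+\theta)|\le3\pi/4$, where a vertical segment followed by a horizontal half-line gives an admissible path. For given $n$ the functions $\psi_\pm=\psi(x;\theta\mp i\pi(n+1)/2)$ both solve
\begin{equation}
\psi''=-(U+E)\psi,\qquad U=(-1)^n\lambda^2q ,
\label{ODE}
\end{equation}
and we define $W_n(\theta,E)=-i(\psi_-\psi_+'-\psi_-'\psi_+)$. This function is real for real arguments, and $W_0=1$ by (\ref{decay}). The Pl\"ucker identity among four solutions gives
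\begin{equation}
W_n(\theta+i\pi/2)\,W_n(\theta-i\pi/2)=1+W_{n-1}(\theta)\,W_{n+1}(\theta).
\label{fusion}
\end{equation}

We also have the crude bound
\begin{equation}
|W_n|\le Ce^{C(|\lambda|+|E|^{1/2})},\qquad|{\rm Im}\,\theta|\le\pi/2 .
\label{growth}
\end{equation}
To see it, fix a large $R$ and let $x_0$ be the smallest $x\ge R$ with $|\lambda^2q|\ge1+|E|$. At ${\rm Re}\,x=x_0$ each of $|\rho|$, $|\sigma|$ and $V$ is $O(1+|\lambda|+|E|^{1/2})$. Equation (\ref{decay}) then bounds $\psi_\pm$ on their lines of decay, and Gronwall's inequality carries the bound vertically to the real axis.

Finer information comes from the level curves of $L=\ln q=2x+\sum_j\ln(x-z_j)$. For $y={\rm Im}\,x>0$ we have ${\rm Im}\,L'<0$, so at fixed $y$ the function ${\rm Im}\,L$ decreases from $2y+f\pi$ to $2y$ as ${\rm Re}\,x$ increases. The curve $\Gamma_\alpha=\{{\rm Im}\,L=\alpha\}$ is therefore a graph over $(\alpha-f\pi)_+<2y<\alpha$, and its top runs off to ${\rm Re}\,x=+\infty$. Since ${\rm Im}(dx/dL)>0$, $|q|$ increases with $y$ along it. Its foot is the point $z_j$ if $(j-1)\pi<\alpha<j\pi$ with $j\le f$. If $\alpha=n\pi$ with $n\le f$, its foot is the point $x_n$ where $|q|$ is largest on $[z_{n+1},z_n]$. If $\alpha>f\pi$, it runs off to ${\rm Re}\,x=-\infty$. For real $E$ the flux ${\cal J}={\rm Im}(\bar\psi\psi')$ of a solution of (\ref{ODE}) obeys the Green identity \cite{hille}
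\begin{equation}
d{\cal J}=-|\psi'|^2\,{\rm Im}\,dx-|\psi|^2\,{\rm Im}\big[(U+E)\,dx\big].
\label{flux}
\end{equation}
If $\theta$ is also real, $W_n$ is twice the flux of $\psi_+$ at any real $x$.

Assume for the moment that the $z_j$ are distinct and $E>0$. Then $W_n$ has no zeros for $|{\rm Im}\,\theta|<\pi/2$. By symmetry we may take $0\le\beta\equiv2\,{\rm Im}\,\theta<\pi$. We have $U>0$ on $\Gamma_{n\pi-\beta}$ and on the mirror image of $\Gamma_{n\pi+\beta}$, and ${\rm Im}\,U\ge0$ on $(z_{n+1},z_n)$. Ascend the mirror curve to its foot, move right along the real axis, and ascend $\Gamma_{n\pi-\beta}$. A curve that runs off to the left is instead left or joined by a vertical segment on which $|U|<E$. By (\ref{flux}), ${\cal J}$ never increases along this path. By (\ref{decay}), however, $\psi_-$ has negative flux near the beginning of the path, and $\psi_+$ has positive flux near its end. They cannot be proportional.

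Next let $\theta$ be real. On $\Gamma\equiv\Gamma_{n\pi}$ the solution $\psi_+$ has $\rho=-i\sqrt U$, so that ${\rm Re}\,d\sigma=\sqrt U\,dy$ and $\Gamma$ is admissible. Since $\sqrt q=i^j|q|^{1/2}$ on $(z_{j+1},z_j)$, at the foot of $\Gamma$ we have $-2\,{\rm Re}\,\sigma=a_n\lambda$, where
\[
a_n=\sum_{j<n}T_j\cos\frac{\pi(n+1-j)}2,\qquad a_{n-1}+a_{n+1}=-T_n .
\]
We put $Z_n=e^{-a_n\lambda}W_n$ and rescale $\psi_+$ by $e^{-a_n\lambda/2}$. We claim that $\ln Z_n$ is bounded, and that $n^{-1}\ln Z_n\to\pi\sqrt E=b$ uniformly in $\theta$.

On $\Gamma$ both $\kappa=L'/2$ and $\kappa'$ are bounded, and $|dx|\le d\ln U$ outside a compact piece. Hence $V\le CU^{-1/2}$. The constant can be taken independent of $n$, because $y\ge f$ on $\Gamma$ for large $n$. Fix $U_0$ so that the errors in (\ref{decay}) are small for $U\ge U_0$. If $U\ge U_0$ already at the foot, $Z_n$ is close to 1. Otherwise consider the point of $\Gamma$ where $U=U_0$. The height of $\Gamma$ varies by at most $f\pi/2$, so at this point $|\psi_+|$, $|\psi_+'|$ and ${\cal J}$ lie between positive constants independent of $\lambda$ and $n$. Descending along the path used above increases ${\cal J}$, which bounds $Z_n$ from below. Descending vertically decreases $|U|$, and Gronwall's inequality bounds $Z_n$ from above.

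For large $n$ we follow $\Gamma$ down to $U=\delta<\min(E,U_0)$, a distance at most $\ln(U_0/\delta)$. We then descend vertically through a height $n\pi/2+O(1)$, with $|U|\le\delta$ throughout. On this segment the logarithm of ${\cal J}$ grows at a rate of at least $2\sqrt{E-\delta}$. That of $|\psi'|^2+E|\psi|^2\ge2\sqrt E\,{\cal J}$ grows at a rate of at most $2\sqrt E+\delta/\sqrt E$. Since $\delta$ is arbitrary, the claim follows.

Equation (\ref{fusion}) now reads $|Z_n(\theta\pm i\pi/2)|^2=1+e^{-T_n\lambda}Z_{n-1}(\theta)Z_{n+1}(\theta)$. Thus $Z_n$ is bounded for imaginary as well as for positive $\lambda$. By (\ref{growth}) and the Phragm\'en-Lindel\"of principle in each quadrant, it is bounded for ${\rm Re}\,\lambda\ge0$. It has no zeros there, so $\ln|Z_n|$ is the Poisson integral of its boundary values, up to multiples of ${\rm Re}\,\lambda$ and ${\rm Re}\,\lambda^{-1}$. These are absent because $\ln Z_n$ is bounded for $\lambda>0$. The Poisson formula is precisely (\ref{TBA}) for $u_n=\ln Z_n$. Coinciding $z_j$ and $h=0$ follow by continuity: the bounds (\ref{bounds}) give dominated convergence and preserve the boundary condition. In all cases, therefore,
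\begin{equation}
Z(h,T)=e^{-a_{2S}/T}\,W_{2S}\big(-\ln T,\,(h/\pi T)^2\big).
\label{Z}
\end{equation}

We can now state our results.

$(i)$ For all $f$, $S$, $T_n$ and $T>0$, the partition function is entire in $h$ and has the form (\ref{LY}).

$(ii)$ If $T_{2S}>0$, then at every temperature
\begin{equation}
h_1>h_c\equiv\pi\max_{z_{2S+1}\le x\le z_{2S}}|q(x)|^{1/2}.
\label{edge}
\end{equation}

$(iii)$ Let $\omega(y)$ be the value of $\pi|q|^{1/2}$ at height $y$ on $\Gamma_{2\pi S}$, with $\omega=0$ for $y\le\pi(S-f/2)$. As $T\to0$,
\begin{equation}
T\,\#\{j:h_j\le s\}\ \longrightarrow\ {\cal N}(s)=\frac2{\pi^2}\int_0^{\pi S}dy\,\big[s^2-\omega(y)^2\big]_+^{1/2}.
\label{density}
\end{equation}
In particular $h_1\to h_c$ if $T_{2S}>0$, and $h_1\to0$ otherwise.

The proof of $(i)$ rests on a property of matrices. A matrix is totally nonnegative (TN) if all its minors are $\ge0$, and totally positive (TP) if they are $>0$. We use two classical facts \cite{pinkus}: TP matrices are dense among TN ones (Whitney), and their eigenvalues are positive and simple (Gantmacher and Krein). The property is this:

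{\it If $B$ is TN, and $D$ is a real diagonal matrix whose entries are first nonincreasing and then nondecreasing, all eigenvalues of $B+D$ are real.}

It is enough to treat a TP matrix $B$, of size $\ell$. For real $t$ the indices with $D_{ii}<t$ form an interval $I$. Write $D-t=D_+-D_-$, with $D_+\ge0$ supported outside $I$ and $D_->0$ on $I$. Then
\[
\det(B+D-t)=\det(B+D_+)\,\det(1-K_t),\qquad K_t=(B+D_+)^{-1}D_- .
\]
Increasing the first diagonal entry of a TP matrix keeps it TP, since each minor containing that entry gains a multiple of a smaller minor. Eliminating the first index also keeps it TP, since the minors of the Schur complement are ratios of minors. The same is true of the last index. Working inward from both ends, we find that $B+D_+$ is invertible and that its Schur complement $B_I$ on $I$ is TP. The nonzero eigenvalues of $K_t$ are the reciprocals of those of the TP matrix $D_-^{-1}B_I$, so they are positive and simple. The $\ell$ ordered eigenvalues of $K_t$ depend continuously on $t$. They vanish for $t\le\min D_{ii}$, and they all diverge as $t\to\infty$, where $K_t=B^{-1}(t-D)$. Each therefore passes through 1, and no two do so at the same $t$. This gives $\ell$ distinct real eigenvalues of $B+D$.

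To apply this to (\ref{ODE}), fix a real $\theta$ and a small $\varepsilon>0$ with $\varepsilon z_1<1$. Put $\zeta=1-\varepsilon x$ and $\tau=-\varepsilon^{-1}\ln\zeta$, and consider the deformed equation
\begin{equation}
\partial_\tau^2\psi=-(\zeta^{-n}U+E)\,\psi .
\label{Hill}
\end{equation}
It reduces to (\ref{ODE}) on compact sets as $\varepsilon\to0$. In the variable $w=-\zeta$ we have $\partial_\tau=-\varepsilon w\partial_w$ and $\zeta^{-n}U=w^{-n}g(w)$, where
\[
g(w)=\sum_kg_kw^k=\lambda^2\varepsilon^{-f}e^{2/\varepsilon}\,e^{2w/\varepsilon}\prod_j(w+1-\varepsilon z_j).
\]
A solution $\psi=\sum_k\phi_kw^k$ that is single valued around $w=0$ thus satisfies
\begin{equation}
(B+D)\,\phi=-E\,\phi,\qquad B_{kl}=g_{k+n-l},\qquad D_{kk}=\varepsilon^2k^2,\qquad k,l\in{\mathbb Z}.
\label{matrix}
\end{equation}
The function $g$ is a limit of products of linear factors with positive coefficients. Its Toeplitz matrix is therefore a limit of products of nonnegative bidiagonal matrices, and $B$ is TN. This is the step that uses the reality of the couplings.

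Every finite section of $B+D$ now has real eigenvalues. Since $B$ is bounded and $(D+1)^{-1}$ is compact, truncating $B$ to $|k|,|l|\le\ell$ gives operators that converge to $B+D$ in the norm resolvent sense. The eigenvalues of (\ref{matrix}) are thus real. The monodromy $M_\varepsilon(E)$ of (\ref{Hill}) around $w=0$ has unit determinant, so we conclude that ${\rm tr}\,M_\varepsilon(E)-2$ has only real zeros.

It remains to let $\varepsilon\to0$, with $E$ in a compact set. Put $\nu=(n+1)/2$ and consider the curve
\[
x=\frac1\varepsilon+\frac{\nu\varphi\,e^{i\varphi}}{\sin\varphi},\qquad\varphi\ \mbox{decreasing from}\ \pi\ \mbox{to}\ -\pi .
\]
We keep the arc ${\rm Re}\,x\ge R$ and close it by a vertical segment. The resulting loop encircles $w=0$ once. As $\varepsilon\to0$ the two ends of the arc approach the lines ${\rm Im}\,x=\pm\pi\nu$, on which $\psi_\pm$ decay. We apply (\ref{WKB}) in the variable $\tau$, with $\rho=\lambda e^{-i\pi\nu}\zeta^{-n/2}\sqrt q$ and $\arg\zeta=\varphi-\pi$. Using $d\tau=dx/\zeta$ we find
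\[
\arg(\rho\,d\tau)=\frac\varphi2-\arctan\Big(\frac1\varphi-\cot\varphi\Big)+\frac12\sum_j\arg(x-z_j).
\]
For $0<\varphi<\pi$ both $\varphi/2$ and the arctangent lie between 0 and $\pi/2$. Their difference is odd in $\varphi$ and vanishes at $0$ and $\pm\pi$, so it stays away from $\pm\pi/2$. The last term is small for large $R$. The arc is therefore admissible, and $\sigma_\varepsilon=\int\rho\,d\tau$ has ${\rm Re}\,\sigma_\varepsilon\to\infty$.

Along the arc $\kappa=(\zeta L'+n\varepsilon)/2$ and $\partial_\tau\kappa$ are bounded, so $V\le C\int|\zeta|^{n/2-1}e^{-{\rm Re}\,x}|dx|$. We have $1/2\le|\zeta|\le2$ for ${\rm Re}\,x\le1/(2\varepsilon)$, while the rest of the arc has length $O(1/\varepsilon)$ and $\varepsilon\le|\zeta|\le1$. The part ${\rm Re}\,x\ge R'$ thus contributes at most $Ce^{-R'}+o(1)$ to $V$. Its normalized transport matrix $e^{-\sigma}N$ equals the projector ${\rm diag}(1,0)$ up to an error of that size.

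On the two pieces $R\le{\rm Re}\,x\le R'$, the normalized transport matrices converge as $\varepsilon\to0$ to those of (\ref{ODE}), which are bounded uniformly in $R'$. Now let $R'\to\infty$. The upper piece followed by the projector tends to the linear form $\psi\mapsto\lim e^{-\sigma}c_+$, which by (\ref{decay}) is a multiple of $\psi_+\psi'-\psi_+'\psi$. On the lower piece $\rho$ tends to $-\lambda e^{i\pi\nu}\sqrt q$, so the range of the projector is carried to a multiple of $\psi_-$. Neither factor depends on $E$ or vanishes. Taking the trace, we obtain
\begin{equation}
e^{-\sigma_\varepsilon}\big[{\rm tr}\,M_\varepsilon(E)-2\big]\ \longrightarrow\ C\,W_n(\theta,E),\qquad C\ne0,
\end{equation}
locally uniformly in $E$.

By Hurwitz's theorem all zeros of $W_n$ in $E$ are real. They are negative, because $Z_n\ge1$ for $E\ge0$. By (\ref{growth}) the order of $W_n$ in $E$ is at most $1/2$, and Hadamard's factorization with (\ref{Z}) gives (\ref{LY}). The product is infinite, since (\ref{bounds}) for $n>f$ and downward induction in (\ref{TBA}) show that each $u_n$ grows linearly in $h$. This proves $(i)$.

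For $(ii)$, let $n=2S$ and take a real $E\ge-U(x_n)$. Then $U+E\ge0$ on all of $\Gamma$. The flux of $\psi_+$ is positive far up on $\Gamma$, and by (\ref{flux}) it increases downward. Hence $W_n=2{\cal J}(x_n)>0$. Since $U(x_n)=(h_c/\pi T)^2$, this is (\ref{edge}).

For $(iii)$, fix $h>0$ and apply (\ref{decay}) along $\Gamma$ with the whole potential absorbed into $\rho=-i\sqrt{U+E}$. For $2S>f$ we complete the path by a vertical segment far to the left, where $U\to0$. The path is admissible and has no turning point, even when some $z_j$ coincide. Moreover $\rho\propto1/T$ while $\kappa$ is independent of $T$, so $V=O(T)$. Matching the normalization at infinity and evaluating the flux on the real axis gives
\begin{equation}
\lim_{T\to0}T\ln Z=\frac2\pi\int_0^{\pi S}dy\,\big(\sqrt{h^2+\omega^2}-\omega\big)=\int\ln\Big(1+\frac{h^2}{s^2}\Big)\,d{\cal N}(s).
\label{T0}
\end{equation}
The second equality uses $\int_0^\infty\ln[1+h^2/(p^2+\omega^2)]\,dp=\pi(\sqrt{h^2+\omega^2}-\omega)$. By (\ref{bounds}), $T\ln Z(0,T)\to0$. By (\ref{LY}), $T\ln Z$ is concave in $h^2$, so its derivative $T\sum_j(h^2+h_j^2)^{-1}$ converges as well. The continuity theorem for Stieltjes transforms then yields (\ref{density}). Finally ${\cal N}(s)>0$ exactly for $s>\inf\omega$, and $\inf\omega$ equals $h_c$ if $T_{2S}>0$ and zero otherwise.

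We turn to the consequences for the impurity magnetization $M=-\frac12\partial_hF^i=\sum_m\chi_{2m+1}h^{2m+1}$. From (\ref{LY}),
\begin{equation}
M=T\sum_j\frac h{h^2+h_j^2},\qquad\chi_{2m+1}=(-1)^m\,T\sum_jh_j^{-2m-2}.
\end{equation}
The nonlinear susceptibilities therefore alternate in sign, and $M/h$ decreases for $h>0$, at any temperature and anisotropy. The series for $M/h$ is a Stieltjes series in $h^2$ with a nonzero radius of convergence. Its $[m-1/m]$ and $[m/m]$ Pad\'e approximants thus bound $M/h$ from below and from above, and converge to it at all real fields \cite{pade}. The lowest bounds are
\begin{equation}
\frac{\chi_1h}{1+h^2|\chi_3|/\chi_1}\le M\le\chi_1h,\qquad\frac{|\chi_3|}{\chi_1}\le\frac1{h_1^2}\le\frac{\chi_1}T\qquad(h\ge0).
\end{equation}

The three infrared regimes of Ref.~\cite{nb} correspond to three forms of ${\cal N}$ near the origin. For $T_{2S}>0$ the impurity is exactly screened, and ${\cal N}$ vanishes below $h_c$. By $(ii)$ the low-field series converges for $|h|<h_c$ at all temperatures. On compact subsets of this disc $M$ stays bounded as $T\to0$, so by Vitali's theorem the limits $T\to0$ and $h\to0$ commute to all orders:
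\begin{equation}
\chi_{2m+1}(T\to0)=\frac1\pi\binom{-1/2}{m}\int_0^{\pi S}\frac{dy}{\omega(y)^{2m+1}} .
\label{chi}
\end{equation}
By $(iii)$, the radius of convergence at $T=0$ is exactly $h_c$.

For $2S<f$ and $T_{2S}=0$ the impurity is overscreened by a group of $k$ equal couplings, $z_{p+1}=\dots=z_{p+k}=z$ with $p<2S<p+k$. Then $\Gamma$ leaves $z$ at the angle $\pi(2S-p)/k$. With $A=|q^{(k)}(z)|/k!$ we obtain, for $s\to0$,
\begin{equation}
{\cal N}(s)\simeq\frac2{\pi^2}\,\sin\frac{\pi(2S-p)}k\ \frac{s^{1+2/k}}{(\pi^2A)^{1/k}}\int_0^1\sqrt{1-v^k}\,dv .
\end{equation}
For $2S>f$ the impurity is underscreened, and ${\cal N}(s)\simeq(2S-f)s/\pi$. In both cases $\int s^{-2}d{\cal N}$ diverges, and so does $\chi_1$ as $T\to0$. The susceptibility thus saturates, as in a FL, if and only if the Lee-Yang zeros keep away from the origin.

For two channels everything can be made explicit. In the notation of Ref.~\cite{aj}, $T_1=2T_a$, $T_2=T_i$, and the anisotropy is $\Delta=T_a/T_i$. With $z_{1,2}=z_0\pm a$, the integrals (\ref{scales}) are modified Bessel functions:
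\begin{equation}
T_a=\pi aI_1(a)\,e^{z_0},\qquad T_i=2aK_1(a)\,e^{z_0},\qquad\Delta=\frac{\pi I_1(a)}{2K_1(a)} .
\end{equation}
The maxima of $|q|$ lie at $z_0+x_\pm$, with $x_\pm=(-1\pm\sqrt{1+4a^2})/2$, and the edge is
\begin{equation}
h_c=\frac{\pi\,|x_\pm|^{1/2}e^{x_\pm}}{2aK_1(a)}\,T_i .
\end{equation}
The upper sign refers to $S=1/2$ and the lower one to $S=1$. For $S=1/2$ the edge closes as $(\pi T_aT_i)^{1/2}$ when the isotropic NFL is approached, and it tends to $(2\pi/e)^{1/2}T_a$ for $\Delta\to\infty$. For $S=1$ it never closes, and it goes from $\pi T_i/(2e)$ at $\Delta=0$ to $(\pi/2e)^{1/2}T_i$ at $\Delta=\infty$.

Since $q$ has constant phase on $\Gamma$, the integral (\ref{chi}) is a multiple of the loop integral of $q^{-m-1/2}$ along $\Gamma$ and its mirror image. This gives
\begin{equation}
\chi_{2m+1}(T\to0)=\frac{(-1)^m}{\pi\,m!}\,\frac{[(m+\frac12)/a]^m}{(\pi e^{z_0})^{2m+1}}\times
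\begin{cases}K_m\big((2m+1)a\big),&S=1/2,\\ \pi I_m\big((2m+1)a\big),&S=1.\end{cases}
\end{equation}
These expressions are analytic for all $\Delta>0$. As $\Delta$ goes from 0 to $\infty$, the dimensionless product $\chi_1h_c$ goes from 0 to $(2\pi e)^{-1/2}$ for $S=1/2$, and from $1/e$ to the same limit for $S=1$. It is therefore constant on no interval, and the magnetic response shows no sign of the change of regime at $\Delta=1$ conjectured in Ref.~\cite{aj}.

Two questions remain open. The matrix argument gives simple eigenvalues only before the limits are taken, so we have not shown that the $h_j$ are distinct. Also, (\ref{T0}) shows that $M$ is concave for $h>0$ at $T=0$, but (\ref{LY}) alone does not extend this to finite temperature.

\begin{thebibliography}{99}
\bibitem{ift} Z. Iftikhar {\it et al.}, Science {\bf 360}, 1315 (2018).
\bibitem{nb} Ph. Nozi\`eres and A. Blandin, J. Phys. (Paris) {\bf 41}, 193 (1980).
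\bibitem{ad} N. Andrei and C. Destri, Phys. Rev. Lett. {\bf 52}, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, Z. Phys. B {\bf 54}, 201 (1984).
\bibitem{aj} N. Andrei and A. Jerez, Phys. Rev. Lett. {\bf 74}, 4507 (1995).
\bibitem{fgn} M. Fabrizio, A. O. Gogolin, and Ph. Nozi\`eres, Phys. Rev. Lett. {\bf 74}, 4503 (1995).
\bibitem{glw} D. Gaiotto, J. H. Lee, and J. Wu, arXiv:2003.06694; D. Gaiotto, J. H. Lee, B. Vicedo, and J. Wu, arXiv:2010.07325.
\bibitem{odeim} P. Dorey and R. Tateo, J. Phys. A {\bf 32}, L419 (1999); V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, J. Stat. Phys. {\bf 102}, 567 (2001).
\bibitem{ims} For polynomial potentials with real turning points, integral equations of the type (\ref{TBA}) with periods as scales were obtained by K. Ito, M. Mari\~no, and H. Shu, JHEP {\bf 01}, 228 (2019).
\bibitem{ly} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
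\bibitem{ay} P. W. Anderson and G. Yuval, J. Phys. C {\bf 4}, 607 (1971).
\bibitem{rmzt} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.
\bibitem{luk} S. L. Lukyanov, arXiv:hep-th/0606155.
\bibitem{pt} P. Dorey, C. Dunning, and R. Tateo, J. Phys. A {\bf 34}, 5679 (2001); K. C. Shin, Commun. Math. Phys. {\bf 229}, 543 (2002); J. Math. Phys. {\bf 46}, 082110 (2005).
\bibitem{olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic, New York, 1974), Chap. 6.
\bibitem{hille} E. Hille, {\it Ordinary Differential Equations in the Complex Domain} (Wiley, New York, 1976), Chap. 11.
\bibitem{pinkus} A. Pinkus, {\it Totally Positive Matrices} (Cambridge University Press, Cambridge, 2010), Chaps. 2 and 5.
\bibitem{pade} G. A. Baker and P. Graves-Morris, {\it Pad\'e Approximants}, 2nd ed. (Cambridge University Press, Cambridge, 1996), Chap. 5.
\end{thebibliography}
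\end{document}
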